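\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorB}{Corollary B'}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inter}{int}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tame attracting basins without an expanding metric]{Local connectivity of boundaries of tame attracting basins without an expanding metric}
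\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bara\'nski, Fagella, Jarque and Karpi\'nska showed that a simply connected invariant attracting basin of a meromorphic map has locally connected boundary if it is tame at infinity and the singular orbits satisfy two finiteness conditions on its closure. We give a short proof of their theorem, which needs no expanding metric and no distortion estimates. Infinity and the parabolic boundary points are handled together by one compactness argument, based only on the fact that nearby orbits in the closure of the basin move away from them. As a result, the quantitative condition in the definition of a petal at infinity can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f\colon\C\to\clC$ be a non-constant meromorphic map with an attracting fixed point $\zeta\in\C$. The points of $\C$ whose orbits converge to $\zeta$ form an open set. Its component $U$ containing $\zeta$ is called an \emph{invariant attracting basin}. When $U$ is simply connected, one would like to know whether its boundary in $\clC$ is locally connected, because the Riemann map then parametrizes this boundary by the unit circle.

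The classical method, due to Douady and Hubbard \cite{DH}, is to build a conformal metric which $f$ expands near the boundary. It was used by Tan and Yin \cite{TY} for geometrically finite rational maps, and in \cite{BFR,ARS} for bounded basins of entire maps. An unbounded invariant attracting basin of a transcendental entire map never has locally connected boundary, see \cite{BW,Kis}. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK} discovered that maps with poles behave better, and singled out the following class of basins. Closures and boundaries are taken in $\C$ unless we say otherwise.

\begin{defn}[{\cite[Definitions~1.1 and~4.1]{BFJK}}]\label{defn:tame}
A \emph{repelling petal at infinity} is an unbounded simply connected domain $P\subset\C$ which $f$ maps univalently onto a domain $Q\subset\C$, so that the inverse $G\colon Q\to P$ has three properties:
\begin{enumerate}
\item[(P1)] $\overline P\subset Q$, and $G$ has a continuous extension $\overline Q\to\C$;
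\item[(P2)] $\bigcap_{n\ge0}G^n(Q)=\emptyset$;
\item[(P3)] for each compact $C\subset Q$ there are $n_0$, $\theta<\pi/2$ and a positive, non-increasing, logarithmically convex function $g$ on a half-line such that, for $z\in\bigcup_{n\ge n_0}G^n(C)$, the ratio $|G(z)-z|/g(|z|)$ lies between two positive constants and the angle between $G(z)-z$ and $z$ is less than $\theta$.
\end{enumerate}
The basin $U$ is \emph{tame at infinity} if $\overline U$ can be covered by a disc $D$ and finitely many (possibly no) such petals $P_i$, with $U\cap f(P_i)\cap P_{i'}=\emptyset$ whenever $i\ne i'$.
\end{defn}

Let $\PP_{crit}(f)$ and $\PP_{asym}(f)$ be the unions of the forward orbits of the critical values and of the asymptotic values of $f$, respectively. The symbol $\Acc$ stands for the set of accumulation points, and $\deg_w$ for the local degree at $w$. The purpose of this paper is to give a simple proof of the main theorem of \cite{BFJK}.

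\begin{ThmA}[{\cite[Theorem~A]{BFJK}}]
Suppose that an invariant attracting basin $U$ of a meromorphic map $f\colon\C\to\clC$ is simply connected, and that:
\begin{enumerate}[$($a$)$]
\item outside a compact subset of $U$ and finitely many parabolic periodic points in $\bd U$, the set $\overline U$ contains no point of $\overline{\PP_{asym}(f)}\cup\Acc(\PP_{crit}(f))$;
\item for each $z\in\PP_{crit}(f)\cap\overline U$ outside a fixed compact subset of $U$, the degrees $\deg_wf^n$, where $n\ge1$ and $f^n(w)=z$, are bounded by a constant which may depend on $z$;
\item $U$ is tame at infinity.
\end{enumerate}
Then $U$ has locally connected boundary in $\clC$.
\end{ThmA}

The proof in \cite[Sections~3--7]{BFJK} is the only one we know of; see \cite{AC} for a recent summary and applications. It glues an orbifold metric to suitably modified metrics in the parabolic petals and in the petals at infinity. The gluing has to make the derivatives of the inverse branches of $f^n$ summable in $n$. At infinity this requires Cowen's linearization theorem, distortion estimates and a detailed study of (P3).

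We estimate no derivatives of iterates and make no use of (P3). All that we take from tameness is the following easy consequence (Lemma~\ref{lem:tame}):
\begin{enumerate}
\item[(c$'$)] \emph{$f(z)\to\infty$ as $z\to\infty$ in $\overline U$, and some disc $D\subset\C$ meets the forward orbit of every point of $\overline U$.}
\end{enumerate}
The role of the expanding metric is taken over by a geometric property of $U$.

\begin{ThmB}
Suppose that a simply connected invariant attracting basin $U$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c$'$)}. Then for every $\eps>0$ there is a compact subset of $U$ to which every point of $U$ can be joined by a curve in $U$ of spherical diameter at most $\eps$.
\end{ThmB}

A length--area argument turns this into the next statement, which contains Theorem~A.

\begin{CorB}
Theorem~A remains true with {\rm(c)} replaced by {\rm(c$'$)}.
\end{CorB}

To prove Theorem~B, we show that the lifts under $f^n$ of short curves near the boundary of $U$ shrink uniformly as $n\to\infty$. Let $E$ consist of infinity and the parabolic points. Away from $E$, the shrinking comes from Montel's theorem. A curve near $E$ is then dealt with by topology alone: its successive lifts either stay near $E$, and must converge to $E$, or jump to some other preimage of $E$, where the first case applies. Finally, an induction shows that the speed of shrinking is irrelevant.

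Most of these ideas have precedents. The normal family argument (Lemma~\ref{lem:regular}) is the classical shrinking lemma, see \cite{Man,TY,LM}, and \cite{BM} for entire maps. Mihalache \cite{Mih} deduced local connectivity for rational maps from shrinking at a summable rate. Closest to our method are the papers of Wang, Yang, Zhang and Zhang \cite{WYZZ} and of Fu and Yang \cite{FY} on rational maps with Siegel discs. They pass from shrinking without a rate to local connectivity by pulling back ray segments, see \cite[Lemma~2.7 and Proposition~2.10]{FY}, and Section~\ref{sec:proofB} is an argument of that kind. Fu and Yang also prove shrinking at a parabolic point which is isolated among the post-critical points of the Julia set, by separating the local inverse branch from the other ones \cite[Lemma~2.3]{FY}. Our Lemma~\ref{lem:exceptional} is a topological form of this dichotomy. It needs neither inverse branches nor information on singular orbits near $E$, and for this reason it applies at the essential singularity. The conclusion of Theorem~B is a form of Sierpi\'nski's property~S, whose relation to local connectivity of the boundary was found by Moore \cite{Moo}, see also \cite[Chapter~VI]{Why}.

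\begin{rem}
Our argument is qualitative. It does not produce the metric of \cite[Theorem~B]{BFJK}, which is of interest in its own right.
\end{rem}

Section~\ref{sec:prelim} fixes notation and recalls the shape of the preimages of a disc. Section~\ref{sec:petals} extracts what we need from the petals, and Section~\ref{sec:shrinking} establishes the shrinking. Theorem~B is proved in Section~\ref{sec:proofB}, and Corollary~B' and Theorem~A in Section~\ref{sec:proofA}. No result of \cite{BFJK} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Distances, diameters, lengths and areas are spherical. The discs $\D(z,r)$ are Euclidean, and $\D=\D(0,1)$. A \emph{curve} is a continuous map on a compact interval, possibly constant, and we identify it with its image. The forward orbit of $z$ consists of those points $f^n(z)$, $n\ge0$, which are defined. An \emph{asymptotic value} is a limit of $f$ along a path tending to $\infty$.

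We discard the trivial case $U=\C$ and fix a Riemann map $\varphi\colon\D\to U$ with $\varphi(0)=\zeta$.

\subsection{Preimages of discs}

If a domain $W\subset\C$ contains no critical or asymptotic value of $f$, then $f$ maps each component of $f^{-1}(W)$ onto $W$ as a covering, see \cite[Chapter~XI]{Nev}. This has a well-known consequence, whose proof we include.

\begin{lem}\label{lem:discs}
Assume that $B=\D(z,r)$ satisfies $B\cap\PP_{asym}(f)=\emptyset$ and $B\cap\PP_{crit}(f)\subset\{z\}$. Then for every $n\ge0$ and every component $V$ of $f^{-n}(B)$ there are a conformal bijection $g\colon\D\to V$ and an integer $m\ge1$ such that
\[
f^n(g(u))=z+ru^m\qquad\text{for }u\in\D.
\]
In particular, $f^n(g(0))=z$ and $m=\deg_{g(0)}f^n$.
\end{lem}

\begin{proof}
We use induction, the case $n=0$ being clear. A component $V'$ of $f^{-(n+1)}(B)$ is a component of $f^{-1}(V)$ for some $V=g(\D)$ as in the statement. Put $w=g(0)$. There are no asymptotic values in $V$ and no critical values in $V\setminus\{w\}$. Hence $h=g^{-1}\circ f$ is a covering of $\D\setminus\{0\}$ by the domain $V'\setminus f^{-1}(w)$.

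A lift of a radius tending to $0$ has a connected set of limit points, contained in the countable set $f^{-1}(w)\cup\{\infty\}$. So it converges to a point $w'$. As $w$ is not an asymptotic value, $w'$ is finite, and thus $w'\in V'$. For small $s$, the map $h$ sends a punctured neighbourhood of $w'$ onto $\{0<|u|<s\}$ as a covering of degree $k=\deg_{w'}f$. This neighbourhood is the whole preimage in $V'$, because the preimage of $\{0<|u|<s\}$ in a connected covering of $\D\setminus\{0\}$ is connected. Therefore the covering has degree $k$, and $h(\tilde g(u))=u^k$ for a conformal bijection $\tilde g\colon\D\to V'$. This gives $f^{n+1}(\tilde g(u))=z+ru^{km}$.
\end{proof}

\section{Dynamics near infinity and near parabolic periodic points}\label{sec:petals}

Petals at infinity enter the proof only through the following lemma.

\begin{lem}\label{lem:tame}
Condition {\rm(c)} implies {\rm(c$'$)}.
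\end{lem}

\begin{proof}
Take $D$ and $P_i$ from Definition~\ref{defn:tame}, and let $G_i\colon Q_i\to P_i$ be the inverse of $f|_{P_i}$. By (P1), $G_i$ maps bounded sets to bounded sets. So $f(z)\to\infty$ as $z\to\infty$ in $P_i$, which gives the first half of (c$'$).

Suppose that the orbit of some $z\in\overline U$ avoids $D$. The petals contain no poles, so all $f^n(z)$ are defined and lie in $\overline U\cap\bigcup_iP_i$. For $i\ne i'$ the open set $Q_i\cap P_{i'}$ misses $U$, and hence misses $\overline U$. Thus the whole orbit lies in one petal $P_i$. Then $z=G_i^n(f^n(z))\in G_i^n(Q_i)$ for all $n$, contrary to (P2).
\end{proof}

From now on we assume (a), (b) and (c$'$). Let $X$ be the closure of $U$ in $\clC$. Define
\[
F\colon X\to X,\qquad F=f\ \text{ on }\overline U,\qquad F(\infty)=\infty\ \text{ if }\infty\in X.
\]
By (c$'$), $F$ is continuous. Let $E$ be the union of the cycles of the parabolic points appearing in~(a), together with $\infty$ if $\infty\in X$. Then $E$ is a finite subset of $X\setminus U$, and $F(E)=E$.

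\begin{lem}\label{lem:isolated}
\begin{enumerate}[$($i$)$]
\item Every point has finitely many preimages under $F$, and $F^{-1}(U)=U$.
\item The set $E$ has a compact neighbourhood $N$ in $X$ with $\bigcap_{n\ge0}F^{-n}(N)=E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $w\ne\infty$, the set $F^{-1}(w)$ is a compact discrete subset of $\C$, so it is finite. The poles in $\overline U$ lie in $D$ by (c$'$), so $F^{-1}(\infty)$ is finite too. If $F(z)\in U$, then a small disc around $z$ is attracted to $\zeta$ and meets $U$, whence $z\in U$.

(ii) Let $N=\bigcup_{p\in E}B_p$, where $B_p=\{z\in X:\dist(z,p)\le\eta\}$ and $\eta>0$ is small. Suppose that $z\in B_p$ and that the $F$-orbit of $z$ stays in $N$. By the continuity of $F$ and the smallness of $\eta$, we have $F^n(z)\in B_{F^n(p)}$ for all $n$. We must show that $z=p$. For $p=\infty$ this follows from (c$'$), since $B_\infty\cap D=\emptyset$.

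If $p$ is parabolic, then some iterate $h=f^\ell$ has the form $h(x)=x+a(x-p)^{d+1}+\cdots$ near $p$, with $a\ne0$ and $d\ge1$. By the Leau--Fatou flower theorem (\cite[Section~II.5]{CG}, \cite[\S10]{Mil}), $h^n\to p$ on the open set
\[
\{x: 0<|x-p|<r,\ |\Arg(a(x-p)^d)|>\pi/4\}
\]
if $r$ is small. This set misses $U$, and hence misses $\overline U$. So, for small $\eta$, every $x\in B_p\setminus\{p\}$ satisfies $|\Arg(a(x-p)^d)|\le\pi/4$ and therefore
\[
|h(x)-p|=|x-p|\,|1+a(x-p)^d+\cdots|>|x-p|.
\]
The closure of the $h$-orbit of $z$ is a compact subset of $B_p$ which $h$ maps into itself. By the last inequality, the point of this set which maximizes $|x-p|$ can only be $p$. Thus $z=p$.
\end{proof}

\section{Shrinking of lifted curves}\label{sec:shrinking}

By Lemma~\ref{lem:isolated}(i), the map $f\colon U\to U$ is proper. Hence $\varphi^{-1}\circ f\circ\varphi$ is a finite Blaschke product fixing $0$, and $f|_U$ has finitely many critical values. Set
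\[
K=\varphi\big(\overline{\D(0,r_0)}\big),\qquad Y=X\setminus\inter K,
\]
where $r_0<1$ is so close to $1$ that $\inter K$ contains these critical values and the compact subsets of $U$ mentioned in (a) and (b). By the Schwarz lemma, both $K$ and $\inter K$ are forward invariant.

This section is devoted to the following estimate.

\begin{prop}\label{prop:shrinking}
There are $\delta>0$ and a sequence $\eps_n\to0$ such that, for every curve $\gamma\subset U$ and every $n\ge0$,
\[
f^n(\gamma)\subset Y\ \text{ and }\ \diam f^n(\gamma)\le\delta\quad\Longrightarrow\quad\diam\gamma\le\eps_n.
\]
\end{prop}

For a set $S\subset\clC$ put
\[
\omega_n(S)=\sup\{\diam\gamma:\gamma\text{ is a curve in }U,\ f^n(\gamma)\subset S\},
\]
with $\sup\emptyset=0$, and call $S$ \emph{shrinking} if $\omega_n(S)\to0$ as $n\to\infty$. We shall cover $Y$ by shrinking sets.

\subsection{Points outside $E$}

\begin{lem}\label{lem:regular}
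Every point $z\in Y\setminus E$ has a shrinking neighbourhood.
\end{lem}

\begin{proof}
Choose a disc $\Delta$ around $\zeta$ with $f(\Delta)\subset\Delta$ and $z\notin\overline\Delta$. By (a), some disc $B=\D(z,r)$ disjoint from $\Delta$ satisfies the assumptions of Lemma~\ref{lem:discs}. The exponents $m$ in that lemma have a common bound $m_0$: this is (b) if $z\in\PP_{crit}(f)$, and otherwise they all equal $1$. We claim that $B'=\D(z,2^{-m_0}r)$ is shrinking.

If not, there are $\eps>0$, integers $n_k\to\infty$ and curves $\gamma_k\subset U$ with $f^{n_k}(\gamma_k)\subset B'$ and $\diam\gamma_k\ge\eps$. Let $g_k$ be the map given by Lemma~\ref{lem:discs} for the component of $f^{-n_k}(B)$ containing $\gamma_k$. By the choice of $B'$,
\begin{equation}\label{eq:half}
\gamma_k\subset g_k(\D(0,1/2)).
\end{equation}
The maps $g_k$ omit $\Delta$. By Montel's theorem, we may assume that they converge locally uniformly to a holomorphic map $g\colon\D\to\clC$. By \eqref{eq:half}, $g$ is not constant and $g(\D)$ meets $X$. Being open, $g(\D)$ contains a point $w\in U$. For large $k$, Hurwitz's theorem gives $w\in g_k(\D)$, and so $f^{n_k}(w)\in B$. This contradicts $f^n(w)\to\zeta$.
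\end{proof}

\subsection{Points of $E$}

\begin{lem}\label{lem:exceptional}
The set $E$ has a shrinking neighbourhood in $X$.
\end{lem}

\begin{proof}
Take $N$ from Lemma~\ref{lem:isolated}. The sets
\[
N_j=N\cap F^{-1}(N)\cap\dots\cap F^{-j}(N)
\]
are compact neighbourhoods of $E$ in $X$ and decrease to $E$. By compactness, for each fixed $k$,
\begin{equation}\label{eq:nested}
\text{every neighbourhood of the finite set $F^{-k}(E)$ contains $F^{-k}(N_j)$ for all large $j$.}
\end{equation}

The finite set $E'=F^{-1}(E)\setminus E$ misses $U$, so it lies in $Y\setminus E$. It also misses $N$, because a point of $E'\cap N$ would have its whole orbit in $N$. By Lemma~\ref{lem:regular}, the points of $E'$ have pairwise disjoint compact shrinking neighbourhoods which miss $N$. Their union $M$ is shrinking, since any curve in $M$ lies in one of them. By \eqref{eq:nested} with $k=1$, we can fix $j$ with $F^{-1}(N_j)\subset N\cup M$. As $N\cap F^{-1}(N_j)=N_{j+1}\subset N_j$, we get
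\begin{equation}\label{eq:dichotomy}
F^{-1}(N_j)\subset N_j\cup M,
\end{equation}
where $N_j$ and $M$ are disjoint compact sets.

We show that $N_j$ is shrinking. Given $\eps>0$, choose $k$ such that $\omega_i(M)<\eps$ for all $i\ge k$. Suppose that $n>k$ and that a curve $\gamma\subset U$ satisfies $f^n(\gamma)\subset N_j$ and $\diam\gamma\ge\eps$. Then none of the connected sets $f^i(\gamma)$, $i\ge k$, is contained in $M$. So \eqref{eq:dichotomy} shows, successively, that $f^{n-1}(\gamma),f^{n-2}(\gamma),\dots,f^k(\gamma)$ lie in $N_j$. Hence
\[
\gamma\subset F^{-k}(N_{n-k}).
\]
By \eqref{eq:nested}, for all large $n$ the set on the right is covered by pairwise disjoint open spherical discs of diameter less than $\eps$, centred at the points of $F^{-k}(E)$. For these $n$ no such curve $\gamma$ exists, and so $\omega_n(N_j)\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:shrinking}}]
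By Lemmas~\ref{lem:regular} and~\ref{lem:exceptional}, the compact set $Y$ is covered by finitely many relatively open shrinking sets $S_1,\dots,S_l$. By Lebesgue's number lemma, there is $\delta>0$ such that every subset of $Y$ of diameter at most $\delta$ lies in one of them. Take $\eps_n=\max_i\omega_n(S_i)$.
\end{proof}

\section{Proof of Theorem~B}\label{sec:proofB}

Let $\delta$ and $\eps_n$ be as in Proposition~\ref{prop:shrinking}. The sets $K_n=F^{-n}(K)$, $n\ge0$, are compact subsets of $U$ and increase to $U$. We say that $z\in U$ is \emph{$t$-close} to $K_m$ if a curve in $U$ of diameter at most $t$ joins $z$ to $K_m$.

\begin{lem}\label{lem:lift}
Let $z\in U$. If $f^n(z)$ is joined to $K_m$ by a concatenation of at most $q$ curves in $U$, each of diameter at most $\delta$, then $z$ is $q\eps_n$-close to $K_{m+n}$.
\end{lem}

\begin{proof}
If $f^n(z)\in K_m$, there is nothing to prove. Otherwise, stop the concatenated curve when it first meets $K_m$. It then lies in $Y$. The critical values of the proper map $f^n\colon U\to U$ lie in $\inter K$, so the curve has a lift starting at $z$. The lift ends in $K_{m+n}$ and consists of at most $q$ pieces. By Proposition~\ref{prop:shrinking}, each of them has diameter at most $\eps_n$.
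\end{proof}

\begin{proof}[Proof of Theorem~B]
Fix $s\ge1$ with $\eps_s\le\delta/2$. Since $K_s$ is a compact subset of the domain $U$, there is $q$ such that every point of $K_s$ is joined to $K_0$ by a concatenation of at most $q$ curves in $U$ of diameter at most $\delta$. Fix $m$ with $q\eps_m\le\delta/2$. By Lemma~\ref{lem:lift}, applied to $f^m$,
\begin{equation}\label{eq:layer}
\text{every point of $K_{m+s}$ is $\delta/2$-close to $K_m$.}
\end{equation}

Let $z\in U$, and suppose that $f^s(z)$ is $\delta$-close to $K_m$. By Lemma~\ref{lem:lift} for a single curve, $z$ is $\delta/2$-close to $K_{m+s}$. Together with \eqref{eq:layer}, this shows that $z$ is itself $\delta$-close to $K_m$. Every orbit of $f^s$ in $U$ enters $K_m$, so induction on the entry time gives that
\[
\text{every point of $U$ is $\delta$-close to $K_m$.}
\]
In particular this holds for $f^n(z)$, for all $z\in U$ and $n\ge0$. By Lemma~\ref{lem:lift} once more, every $z\in U$ is $\eps_n$-close to $K_{m+n}$. As $\eps_n\to0$, the theorem follows.
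\end{proof}

\section{Local connectivity of the boundary: proof of Theorem~A}\label{sec:proofA}

\begin{proof}[Proof of Corollary~B' and Theorem~A]
By Lemma~\ref{lem:tame}, it suffices to prove the corollary. We show that $\varphi$ has a limit in $\clC$ at each point $\xi\in\bd\D$, using Wolff's length--area argument (cf.~\cite[Section~2.2]{Pom}).

For $0<r<1$, let $C_r=\{u\in\D:|u-\xi|=r\}$, and let $\lambda(r)$ be the length of $\varphi(C_r)$. Writing $\varphi^\#=2|\varphi'|/(1+|\varphi|^2)$, we get from the Cauchy--Schwarz inequality
\[
\int_0^1\frac{\lambda(r)^2}{\pi r}\,dr\le\int_0^1\!\!\int_{C_r}\varphi^\#(u)^2\,|du|\,dr\le\area U\le4\pi.
\]
Hence $\liminf_{r\to0}\lambda(r)=0$.

Given $\eps>0$, let $A\subset U$ be the compact set provided by Theorem~B. Choose $r$ so small that $\D(\xi,r)$ misses $\varphi^{-1}(A)$, and such that $\lambda(r)\le\eps$. Every point of $\varphi(\D\cap\D(\xi,r))$ is joined to $A$ by a curve in $U$ of diameter at most $\eps$, and this curve has to meet $\varphi(C_r)$. Therefore
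\[
\diam\varphi(\D\cap\D(\xi,r))\le3\eps.
\]
So $\varphi$ has a limit at every $\xi\in\bd\D$ and extends to a continuous map $\overline\D\to\clC$. The boundary of $U$ in $\clC$ equals $\varphi(\bd\D)$. As a continuous image of a circle, it is locally connected.
\end{proof}

\end{document}
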